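\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Operators on $\ell_\infty/c_0$ without fountains or funnels]
{On the local triviality of operators on $\ell_\infty/c_0$ without fountains or funnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider and Rodr\'\i guez-Porras proved under OCA+MA that an automorphism of the
Banach space $\ell_\infty/c_0$ which has no fountains, or has no funnels, is locally
a nonzero multiple of an operator induced by a bijection between infinite subsets of $\N$.
We give a short proof of this theorem. Both cases, together with the ZFC canonization
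theorems behind them, follow from one dichotomy which holds for every operator and
rests on a counting argument. The funnelless case extends to isomorphic embeddings.
The only set-theoretic input is a known lemma about continuous maps on $\N^*$, which
we also prove directly from OCA in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

Whether all automorphisms of the Boolean algebra $\wp(\N)/\Fin$ come from bijections
between cofinite sets depends on the axioms. The answer is negative under CH
(\cite{rudin}) and consistently positive (\cite{shelah}). It is positive under
Todorcevic's Open Coloring Axiom together with Martin's Axiom (\cite{velickovic}), and
even under OCA alone (\cite{dfv}). Koszmider and Rodr\'\i guez-Porras \cite{kr} studied
the analogous question for the Banach space $\ell_\infty/c_0=C(\N^*)$, where only local
answers are possible. The purpose of this paper is to simplify the proof of their main
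theorem.

We first recall their terminology. Operators are linear and bounded, and scalars are real.
For an operator $T$ on $C(\N^*)$ and $y\in\N^*$, let $\mu_y$ be the Radon measure given by
$\int f\,d\mu_y=T(f)(y)$. For infinite $A,B\subseteq\N$, the \emph{localization}
$T_{B,A}:C(A^*)\to C(B^*)$ is defined by
$$T_{B,A}(f)(y)=\int_{A^*}f\,d\mu_y\qquad(y\in B^*).$$

\begin{definition}
The localization $T_{B,A}$ is
\begin{enumerate}
\item canonizable along a continuous surjection $\psi:B^*\to A^*$ if there is $r\neq0$
such that $T_{B,A}(f)=rf\circ\psi$ for all $f$, that is,
$\mu_y|A^*=r\delta_{\psi(y)}$ for all $y\in B^*$;
\item trivial if it is canonizable along the homeomorphism $\sigma^*$ induced by a
bijection $\sigma:B\to A$;
\item locally null if every infinite $A'\subseteq A$ has an infinite subset $A''$
with $T_{B,A''}=0$.
\end{enumerate}
$T$ has a property left-locally if for every infinite $B$ some $T_{B_1,A}$ with
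$B_1\subseteq B$ has it. $T$ has it right-locally if for every infinite $A$ some
$T_{B,A_1}$ with $A_1\subseteq A$ has it.
\end{definition}

\begin{definition}
An operator $T$ on $C(\N^*)$ is
\begin{enumerate}
\item everywhere present if $T_{B,\N}\neq0$ for every infinite $B$;
\item fountainless if, for each nowhere dense $F\subseteq\N^*$, the points $y$ for which
$\mu_y$ is nonzero and concentrated on $F$ form a nowhere dense set;
\item funnelless if, for each nowhere dense $F\subseteq\N^*$, the measures $\mu_y$ with
$y\in F$ are all concentrated on one nowhere dense set.
\end{enumerate}
\end{definition}

Surjective operators, and so automorphisms, are everywhere present. A continuous map is
\emph{quasi-open} if it sends nonempty open sets to sets with nonempty interior.
We prove the following.
\begin{itemize}
\item (ZFC) A fountainless everywhere present operator is left-locally canonizable along
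a quasi-open map (\ref{left}).
\item (ZFC) A funnelless isomorphic embedding is right-locally canonizable along a
quasi-open map (\ref{right}).
\item (OCA) Operators of the first kind are left-locally trivial, and operators of the
second kind are right-locally trivial (\ref{main}).
\end{itemize}
These statements contain Theorems 5.6, 5.8 and 6.4 of \cite{kr}, respectively. There the
funnelless operator is assumed to be an automorphism, and the last theorem assumes OCA+MA.

The proof in \cite{kr}, which is the only one we know of, treats the two cases by different
methods. For fountainless operators it stabilizes the norms and Hahn decompositions of
the measures $\mu_y$, proves that their sets of large atoms vary upper semicontinuously, and
extracts a continuous selection (Lemmas 3.5, 3.11, 3.17 and 5.3--5.5). For funnelless
automorphisms it uses the proof of the main theorem of Plebanek \cite{plebanek} and
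irreducible maps. Both cases then go through a recursion of length $\omega_1$
(Theorem 5.1) which extends a lemma of Drewnowski and Roberts \cite{dr}.

We use none of these results. Instead we choose a clopen partition with as many pieces of
measure greater than $1/n$ as possible. Doing so for every $n$ cuts $\N^*$ into $G_\delta$
sets on each of which $\mu_y$ is, locally in $y$, exactly a multiple of a Dirac measure
(\ref{atoms}). Nonempty $G_\delta$ sets in $\N^*$ have interior, so this gives a dichotomy
for arbitrary operators (\ref{dichotomy}). Each of the two hypotheses excludes its second
alternative in a few lines.

Several ideas come from earlier work. The study of $T$ through the atoms of $\mu_y$, using
lower semicontinuity of the variation, is taken from \cite{plebanek} and \cite{kr}. Bounding
the number of disjoint sets of large measure is an old device, which underlies the
Sobczyk--Hammer decomposition \cite{sh} and arguments of the Drewnowski--Roberts type.
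Testing an embedding on sums of nested peak functions, as in \ref{right}, is familiar from
theorems of Banach--Stone type (compare \cite{cengiz, jarosz}). The set-theoretic step
(\ref{oca}) is due to Farah \cite{farah} under OCA+MA and is also used in \cite{kr}. That MA
can be omitted is due to De Bondt, Farah and Vignati \cite{dfv}.

Sections \ref{sec:atoms}--\ref{sec:oca} contain the proof. The appendix proves Lemma
\ref{oca} from scratch, so that no lifting theorem has to be assumed. A reader who accepts
the one quoted in Section \ref{sec:oca} may skip it.

Notation and conventions:
\begin{itemize}
\item $A^*=\beta A\setminus A$. The nonempty clopen subsets of $A^*$ are the sets $A_1^*$
with $A_1\subseteq A$ infinite.
\item $A=_*B$ means that $A\triangle B$ is finite, and $[A]$ is the class of $A$ in
$\wp(\N)/\Fin$.
\item $|\mu|$ is the variation of $\mu$, and $\mu|Z$ is its restriction to $Z$.
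\item $\delta_x$ is the Dirac measure at $x$, and $\chi_C$ is the characteristic function of $C$.
\item Results of \cite{kr} are numbered as in its arXiv version of January 2015.
\end{itemize}

\section{Local behaviour of the adjoint operator}\label{sec:atoms}

We need two standard facts. The first is that \emph{every nonempty $G_\delta$ subset of
$\N^*$ includes a nonempty clopen set}, which holds because a decreasing sequence of
infinite sets has an infinite pseudo-intersection. The second is that, for clopen $C$, the
function $y\mapsto\mu_y(C)=T(\chi_C)(y)$ is continuous and the function
$$y\mapsto|\mu_y|(C)=\sup\{T(f)(y):|f|\leq\chi_C\}$$
is lower semicontinuous.

\begin{lemma}\label{atoms}
Suppose that $T$ is an operator on $C(\N^*)$ and $A,B\subseteq\N$ are infinite. There are an
infinite $B_0\subseteq B$ and a partition $\ZZ$ of $A^*$ into closed $G_\delta$ sets such
that each $Z\in\ZZ$ satisfies one of the following:
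\begin{enumerate}
\item[(i)] $\mu_y|Z=0$ for all $y\in B_0^*$;
\item[(ii)] there are $r_Z\neq0$ and a continuous $\psi_Z:B_0^*\to Z$ such that
$\mu_y|Z=r_Z\delta_{\psi_Z(y)}$ for all $y\in B_0^*$.
\end{enumerate}
Only countably many $Z$ satisfy \textup{(ii)}.
\end{lemma}

\begin{proof}
We construct nonempty clopen sets $B^*=V_0\supseteq V_1\supseteq\cdots$ and finite clopen
partitions $\PP_1,\PP_2,\dots$ of $A^*$ such that
\begin{equation}\label{nosplit}
\min\{|\mu_y|(U\cap C),\,|\mu_y|(U\setminus C)\}\leq 1/n
\quad\text{for } y\in V_n,\ U\in\PP_n,\ C\text{ clopen}.
\end{equation}
Given $V_{n-1}$, call a set $U$ \emph{heavy at $y$} if $|\mu_y|(U)>1/n$. A partition has at
most $n\|T\|$ pieces which are heavy at a given point. So we can choose $y_n\in V_{n-1}$ and
a finite clopen partition $\PP_n$ of $A^*$ for which the number of pieces heavy at $y_n$ is as
large as possible. By lower semicontinuity, these pieces remain heavy at all points of a
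clopen neighbourhood $V_n\subseteq V_{n-1}$ of $y_n$. If \eqref{nosplit} failed, then splitting
$U$ by $C$ would give a partition with more than the maximal number of pieces heavy at $y$.
This completes the construction.

Fix $p\in\bigcap_nV_n$. Consider the points $y\in\bigcap_nV_n$ such that $\mu_y$ agrees with
$\mu_p$ on the countable algebra generated by $\bigcup_n\PP_n$. They form a nonempty
$G_\delta$ set, so it includes $B_0^*$ for some infinite $B_0\subseteq B$. Let $\ZZ$ consist of
the nonempty sets $Z=\bigcap_nU_n$ with $U_n\in\PP_n$. For such a set $Z$ the number
$$r_Z=\mu_y(Z)=\lim_n\mu_y(U_1\cap\dots\cap U_n)$$
does not depend on $y\in B_0^*$. Since $\sum_Z|r_Z|\leq\|T\|$, only countably many $r_Z$ are
nonzero.

Let $y\in B_0^*$. By \eqref{nosplit}, no clopen set splits $Z$ into two parts of positive
$|\mu_y|$-measure, so the support of $\mu_y|Z$ has at most one point. If $r_Z=0$, this gives
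(i). Otherwise $\mu_y|Z=r_Z\delta_{\psi_Z(y)}$ for a unique $\psi_Z(y)\in Z$. In that case take
$n$ with $1/n<|r_Z|$. For clopen $C$, whichever of $U_n\cap C$ and $U_n\setminus C$ contains
$\psi_Z(y)$ has $|\mu_y|$-measure greater than $1/n$, and by \eqref{nosplit} the other does
not. Hence
$$\psi_Z^{-1}[C]=\{y\in B_0^*:|\mu_y|(U_n\cap C)>1/n\}.$$
This set is open, so $\psi_Z$ is continuous.
\end{proof}

\section{Canonization along quasi-open maps}

\begin{theorem}\label{dichotomy}
Suppose that $T$ is an operator on $C(\N^*)$ and $A,B\subseteq\N$ are infinite. There is an
infinite $B_1\subseteq B$ for which one of the following holds:
\begin{enumerate}
\item[(a)] for some infinite $A_1\subseteq A$, the localization $T_{B_1,A_1}$ is canonizable
along a quasi-open map;
\item[(b)] $T_{B_1,A}$ is locally null.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B_0$, $\ZZ$ and the countably many maps $\psi_Z$ from \ref{atoms}.

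Suppose that some $\psi_Z$ is quasi-open, as a map into $\N^*$, on a nonempty clopen set
$V\subseteq B_0^*$. Choose infinite $A_1\subseteq A$ and $B_1\subseteq B_0$ with
$$A_1^*\subseteq\psi_Z[V],\qquad B_1^*=V\cap\psi_Z^{-1}[A_1^*].$$
Then $\psi_Z$ is a quasi-open map of $B_1^*$ onto $A_1^*$. As $A_1^*\subseteq Z$, we have
$\mu_y|A_1^*=r_Z\delta_{\psi_Z(y)}$ for $y\in B_1^*$. So (a) holds.

Otherwise, for each of the maps $\psi_Z$, every nonempty clopen subset of $B_0^*$ includes a
nonempty clopen set whose image has empty interior. This image is compact, and so it is
nowhere dense. Treat the maps one after another, and choose $B_1^*$ inside the intersection of
the resulting decreasing sequence of clopen sets. Then all the sets $\psi_Z[B_1^*]$ are nowhere
dense. Now let $A'\subseteq A$ be infinite, and pick $Z\in\ZZ$ which meets $(A')^*$. The
$G_\delta$ set $Z\cap(A')^*$ includes $(A'')^*$ for some infinite $A''\subseteq A'$. If $Z$
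satisfies (ii) of \ref{atoms}, shrink $A''$ so that $(A'')^*$ misses $\psi_Z[B_1^*]$. In both
cases $\mu_y|(A'')^*=0$ for all $y\in B_1^*$. So (b) holds.
\end{proof}

\subsection{Operators without fountains}

\begin{theorem}\label{left}
Every fountainless everywhere present operator $T$ on $C(\N^*)$ is left-locally canonizable
along a quasi-open map.
\end{theorem}

\begin{proof}
Given an infinite $B$, apply \ref{dichotomy} with $A=\N$. We have to exclude (b). If (b) holds,
then $D=\bigcup\{A^*:T_{B_1,A}=0\}$ is open and dense. For $y\in B_1^*$ the measure $|\mu_y|$
vanishes on compact subsets of $D$, so $\mu_y$ is concentrated on the nowhere dense set
$\N^*\setminus D$. Since $T$ is everywhere present, some $T(f)$ is nonzero on a nonempty open
subset of $B_1^*$, and $\mu_y\neq0$ for every $y$ in that set. Thus $T$ is not fountainless, a
contradiction.
\end{proof}

\subsection{Embeddings without funnels}

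\begin{theorem}\label{right}
Every funnelless isomorphic embedding $T:C(\N^*)\to C(\N^*)$ is right-locally canonizable along
a quasi-open map.
\end{theorem}

\begin{proof}
Suppose that the conclusion fails for an infinite $A$. Let $\mathcal I$ be the family of
infinite sets $B$ for which $T_{B,A}$ is locally null. It is closed under finite unions, and by
\ref{dichotomy} the open set $D=\bigcup\{B^*:B\in\mathcal I\}$ is dense. Since $T$ is
funnelless, the measures $\mu_y$ with $y\notin D$ are concentrated on one nowhere dense set.
Choose an infinite $A_0\subseteq A$ such that $A_0^*$ misses that set.

We define infinite sets $A_0\supseteq A_1\supseteq\cdots$. Given $A_n$, the function
$g_n=T(\chi_{A_n^*})$ vanishes outside $D$. So the compact set
$$K_n=\{y\in\N^*:|g_n(y)|\geq2^{-n}\}$$
is included in $B_n^*$ for some $B_n\in\mathcal I$. Choose an infinite $A_{n+1}\subseteq A_n$
with $T_{B_n,A_{n+1}}=0$.

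For $m>n$ the function $g_m$ vanishes on $K_n$. Hence the sets $K_n$ are pairwise disjoint,
and for every $N$ we have
$$\Big\|T\Big(\sum_{n<N}\chi_{A_n^*}\Big)\Big\|\leq\|T\|+\sum_n2^{-n}=\|T\|+2,
\qquad\Big\|\sum_{n<N}\chi_{A_n^*}\Big\|=N.$$
This is impossible, because $T$ is bounded below.
\end{proof}

\section{Trivialization under OCA}\label{sec:oca}

\begin{lemma}[OCA; \cite{farah, dfv}]\label{oca}
Suppose that $A,B\subseteq\N$ are infinite and $\psi:B^*\to A^*$ is a continuous surjection.
There are infinite $A_1\subseteq A$ and $B_1\subseteq B$ and a bijection $\sigma:B_1\to A_1$
such that $\psi|B_1^*=\sigma^*$.
\end{lemma}

A direct proof is given in the appendix. The lemma also follows at once from the lifting
theorem, proved in \cite{farah} under OCA+MA and in \cite[Theorem 1]{dfv} under OCA. That
theorem states that for every endomorphism $h$ of $\wp(\N)/\Fin$ there are $D\subseteq\N$ and
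$s:D\to\N$ such that $h([x])\cap[D]=[s^{-1}[x]]$ for all $x\subseteq\N$, and the ideal
$\{x:h([x])\leq[D]\}$ is nonmeager. To deduce the lemma, assume $A=B=\N$ and let $h$ be dual to
$\psi$. The ideal contains an infinite set and $h$ is injective, so $D$ is infinite. Since
$h([x])=0$ for finite $x$, the function $s$ is finite-to-one. Let $\sigma$ be its restriction
to an infinite set on which it is injective.

\begin{theorem}[OCA]\label{main}
Let $T$ be an operator on $\ell_\infty/c_0$.
\begin{enumerate}
\item If $T$ is fountainless and everywhere present, then it is left-locally trivial.
\item If $T$ is a funnelless isomorphic embedding, then it is right-locally trivial.
\end{enumerate}
In particular, an automorphism of $\ell_\infty/c_0$ is left-locally trivial if it has no
fountains, and right-locally trivial if it has no funnels.
\end{theorem}

\begin{proof}
By \ref{left} and \ref{right}, it is enough to show that a canonizable $T_{B,A}$ has a trivial
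localization $T_{B_1,A_1}$ with $A_1\subseteq A$ and $B_1\subseteq B$. Let $r$ and $\psi$
witness that $T_{B,A}$ is canonizable, and apply \ref{oca} to $\psi$. For $y\in B_1^*$ we have
$\psi(y)=\sigma^*(y)\in A_1^*$, and therefore $\mu_y|A_1^*=r\delta_{\sigma^*(y)}$.
\end{proof}

\section{Final remarks}

A statement like \ref{oca} is unavoidable. For a homeomorphism $\psi$ of $\N^*$, the
automorphism $f\mapsto f\circ\psi$ has neither fountains nor funnels. So \ref{main} implies that
$\psi$ is somewhere induced by a bijection, which can fail under CH (see
\cite[Theorem 6.9]{kr}).

We do not settle Problem 7.4 of \cite{kr}, which asks whether consistently every automorphism
has a trivial localization. By \ref{dichotomy} and \ref{oca}, a counterexample $T$ under OCA
would have $T_{B,\N}$ locally null for a dense family of sets $B$.

\section{Appendix}

Here we prove Lemma \ref{oca}. The methods are the standard ones. Lemma \ref{cover} is
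Veli\v ckovi\'c's coloring argument \cite{velickovic}. Lemma \ref{cubes} is a variant of the
usual diagonalization against countably many liftings, and Lemma \ref{pivot} uses the
technique of stabilizers (for both see \cite{velickovic, farah, biba}). The proof is short
because we may shrink both $A$ and $B$, so no uniformization is needed.

OCA (\cite{todorcevic}) is the statement that a graph on a separable metrizable space $X$ whose
edge relation is open in $X^2$ either has an uncountable clique or is a union of countably
many independent sets.

We may assume that $A=B=\N$. Fix $H:\wp(\N)\to\wp(\N)$ with $H(x)^*=\psi^{-1}[x^*]$ for all $x$.
Then $H$ respects $=_*$ and preserves the Boolean operations modulo finite sets. As $\psi$ is
onto, $H(x)$ is infinite whenever $x$ is. Power sets carry the Cantor topology, and an integer
$k$ is identified with $\{0,\dots,k-1\}$.

\subsection{Continuous approximations}

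\begin{lemma}[OCA]\label{cover}
There are an infinite $a\subseteq\N$ and continuous maps $F_n:\wp(a)\to\wp(\N)$, $n\in\N$, such
that every $x\subseteq a$ satisfies $F_n(x)=_*H(x)$ for some $n$.
\end{lemma}

\begin{proof}
Fix a partial order on $\N$ isomorphic to the tree $2^{<\omega}$. Chains and branches refer to
this order. Let $X$ be the set of pairs $(a,x)$ where $a$ is an infinite chain and
$x\subseteq a$. Topologize $X$ by identifying $(a,x)$ with $(a,x,H(a),H(x))\in\wp(\N)^4$. Join
$(a,x)$ and $(a',x')$ by an edge if
\begin{enumerate}
\item $a\cup a'$ is not a chain,
\item $x$ and $x'$ agree on $a\cap a'$, and
\item $H(x)$ and $H(x')$ differ at some point of $H(a)\cap H(a')$.
\end{enumerate}
This relation is open. Indeed, two incomparable nodes witness (1) and confine the intersection
of the chains to their finitely many common predecessors, while one integer witnesses (3).

Suppose that $Y$ is an uncountable clique, and put $z=\bigcup\{x:(a,x)\in Y\}$. For
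$(a,x)\in Y$ we have $z\cap a=x$ by (2), so $(H(z)\triangle H(x))\cap H(a)$ is finite. Two
members of $Y$ give the same finite set, and they violate (3). Thus by OCA we can write
$X=\bigcup_nX_n$ with each $X_n$ independent.

For $n,k\in\N$ choose a finite $D_{n,k}\subseteq X_n$ such that every quadruple in $X_n$ has the
same trace on $k$ as some member of $D_{n,k}$. Only countably many chains occur in the sets
$D_{n,k}$, so some branch $c$ includes none of them. Each of them then has finite intersection
with $c$. Choose $a=\{i_0<i_1<\cdots\}\subseteq c$ so that $a'\cap c\subseteq i_{l+1}$ whenever
$n\leq l$ and $(a',x')\in D_{n,i_l+1}$.

Let $n\leq l$ and $k=i_l+1$, and suppose that $(a,x_0),(a,x_1)\in X_n$ satisfy
$x_0\cap k=x_1\cap k$. Take $(a',x')\in D_{n,k}$ with the same trace on $k$ as $(a,x_0)$. Then
$a\cap a'\subseteq k$, so $(a,x_1)$ and $(a',x')$ satisfy (1) and (2). Hence they fail (3). It
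follows that on $H(a)\cap k$ the set $H(x_1)$ agrees with $H(x')$, and so with $H(x_0)$.

Consequently, on $\{x:(a,x)\in X_n\}$, each coordinate of the map $x\mapsto H(x)\cap H(a)$
depends on finitely many coordinates of $x$. So this map extends to a continuous $F_n$ on
$\wp(a)$.
\end{proof}

A \emph{cube} is a set $[u,v]=\{z:u\subseteq z\subseteq v\}$, where $u\subseteq v$ and
$v\setminus u$ is infinite.

\begin{lemma}[OCA]\label{cubes}
There are disjoint infinite $d,e\subseteq\N$ and a continuous $G:\wp(d\cup e)\to\wp(\N)$ such
that every cube in $\wp(d\cup e)$ contains some $z$ with $G(z)=_*H(z\cap d)$.
\end{lemma}

\begin{proof}
There are $n$ and a cube $[u,v]\subseteq\wp(a)$ every subcube of which contains some $x$ with
$F_n(x)=_*H(x)$. Otherwise we could build a decreasing sequence of cubes such that
$F_n(x)\neq_*H(x)$ throughout the $n$-th one, and a point of their intersection would contradict
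\ref{cover}. Split $v\setminus u$ into infinite sets $d$ and $e$, and put
$G(z)=F_n(u\cup z)\cap H(d)$.
\end{proof}

\subsection{Finding the bijection}

Fix $d$, $e$ and $G$ as in \ref{cubes}. Below, $z$ ranges over subsets of $d\cup e$.

\begin{lemma}\label{pivot}
For every finite $s\subseteq d\cup e$ and every $N$, there are $j\geq N$, a finite
$t\subseteq(d\cup e)\setminus s$, $i\in t$ and $u\subseteq t\setminus\{i\}$ such that the statement
$j\in G(z)$ has one truth value whenever $z\cap t=u$, and the opposite value whenever
$z\cap t=u\cup\{i\}$.
\end{lemma}

\begin{proof}
Every nonmeager Borel subset of $\wp(e)$ includes a cube. Indeed, it includes the intersection
of a nonempty basic clopen set with countably many dense open sets. Membership in each of these
can be ensured in turn by fixing a finite block of later coordinates, whatever the earlier
coordinates are, and one coordinate can be left free after each block.

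For $x\subseteq d$, the Borel set $\{w\subseteq e:G(x\cup w)=_*H(x)\}$ meets every cube in $\wp(e)$
by \ref{cubes}, and so it is comeager. Since $H$ respects $=_*$, the Borel set
$$M=\{z:G(z\triangle s')=_*G(z)\text{ for all }s'\subseteq s\}$$
has a comeager section at every $x\subseteq d$. By the Kuratowski--Ulam theorem
(\cite[8.41]{kechris}), $M$ is comeager. It is the increasing union of the closed sets
$$M_m=\{z:G(z\triangle s')\setminus m=G(z)\setminus m\text{ for all }s'\subseteq s\},$$
each of which is invariant under changes on $s$. By the Baire category theorem, some $M_m$ with
$m\geq N$ includes a nonempty basic clopen set $O=\{z:z\cap t_0=u_0\}$ with $t_0\cap s=\emptyset$.

The set $O$ includes a cube on which $z\cap d=_*\emptyset$ and a cube on which $z\cap d=_*d$. By
\ref{cubes} there are $z_0,z_1\in O$ such that $G(z_0)$ is finite and $G(z_1)=_*H(d)$ is infinite.
Pick $j\geq m$ in $G(z_1)\setminus G(z_0)$. As $G$ is continuous and $O\subseteq M_m$, there is a
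finite $t\supseteq t_0$, disjoint from $s$, such that for $z\in O$ the set $z\cap t$ decides
whether $j\in G(z)$. Pass from $z_0\cap t$ to $z_1\cap t$ by changing the elements of their
symmetric difference one at a time. At some step the decision changes, and that step gives
$i$ and $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oca}]
Apply \ref{pivot} repeatedly to obtain $j_k,t_k,i_k,u_k$ for $k\in\N$. At each step add to $s$ the
set $t_k$ just found and one new element of $e$, and take $N>j_k$. Then the $j_k$ are distinct,
the $t_k$ are pairwise disjoint, and $e'=e\setminus\bigcup_kt_k$ is infinite. Put
$$A_1=\{i_k:k\in\N\},\quad B_1=\{j_k:k\in\N\},\quad\sigma(j_k)=i_k,\quad u=\bigcup_ku_k.$$
For $x\subseteq A_1$ use \ref{cubes} to choose $z_x\in[u\cup x,\,u\cup x\cup e']$ with
$G(z_x)=_*H(z_x\cap d)$. Note that $z_x\cap t_k=u_k\cup(x\cap\{i_k\})$ and
$(z_x\triangle z_\emptyset)\cap d=x\cap d$. Therefore
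$$\sigma^{-1}[x]=B_1\cap\big(G(z_x)\triangle G(z_\emptyset)\big)=_*B_1\cap H(x\cap d).$$
Taking $x=A_1\setminus d$, we see that $A_1\setminus d$ is finite. So
$\sigma^{-1}[x]=_*B_1\cap H(x)$ for all $x\subseteq A_1$. Thus, for $y\in B_1^*$, the point
$\psi(y)$ belongs to every clopen subset of $A_1^*$ which contains $\sigma^*(y)$. Hence
$\psi(y)=\sigma^*(y)$.
\end{proof}

\end{document}
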